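\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\Pp{{\mathbb P}}
\newcommand\eps{\varepsilon}
\newcommand\Var{{\rm Var}}
\newcommand\FH{{\rm FH}}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf Demixing of a Symmetric Polymer Blend:\\
The Flory--Huggins Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Flory--Huggins lattice model, in which $\Z^d$ is filled by
self-avoiding chains of $N$ sites. The chains are of two species, and
unlike neighbors repel with strength $\chi$. We prove that the two
species separate if $\chi>(2+o(1))N^{-1+1/d}$, where the error term is
bounded for all $d\geq2$ and $N\geq 1$, and is of order $\ln(dN)/d$ when
this ratio is small. They do not separate if $\chi\leq 2/N$. In
particular, any repulsion causes sufficiently long chains to demix. If
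$d\to\infty$ and $\ln N=o(d)$, the critical point, the coexistence curve
and the free energy of mixing converge to those of Flory--Huggins
theory. In three dimensions we obtain the $1/N$ law, up to logarithms,
when collapsed chains are excluded. The main step is to show that order
created locally by a very weak field survives the removal of the field.
\end{abstract}

\numberwithin{equation}{section}

\section{Introduction and Main Results}

Two different polymers rarely mix, even if the corresponding monomers
do. The accepted explanation is the lattice theory of Flory \cite{flory}
and Huggins \cite{huggins}, which was applied to blends by Scott
\cite{scott}. The entropy of mixing is of order one per chain, while the
energy of mixing grows with the chain length $N$. For two species of
equal length the theory predicts phase separation as soon as the
repulsion parameter $\chi$ exceeds
\begin{equation}\label{pred}
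\chi_c=2/N\,.
\end{equation}

The derivation of (\ref{pred}) assumes that the monomers are mixed at
random, and its validity has been debated. An integral equation theory
gave $\chi_c\sim N^{-1/2}$ in three dimensions \cite{sc}. Simulations
support the $1/N$ law, with a renormalized prefactor \cite{db,mc,bm},
but show that it fails in very thin films \cite{cmb}. Formally,
Flory--Huggins theory is the leading term of an expansion in the inverse
coordination number \cite{freed}. We are not aware of an earlier proof
of (\ref{pred}) in this limit, or of a proof that long chains on the
lattice demix at weak repulsion. We prove both here for symmetric
blends.

For $N=1$ the model is the Ising model, whose limit of high dimension is
well understood \cite{bkls,bc}. The infrared bounds used there rely on
reflection positivity, which is not available for chains. Once the
positions of the chains are fixed, the species form an Ising model on
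an irregular graph, about which little is known except for an
isoperimetric inequality. For independent percolation, such information
has been used to locate the threshold on regular graphs of large degree
\cite{dekk} and, recently, to prove percolation on general weighted
graphs \cite{hst}. The latter work is the closest to ours, and we use a
version of its result for the bounds in fixed dimension. The sharp
constant and the coexistence curve are obtained from a different
argument, based on a finite volume criterion for order whose constants
depend on neither $d$ nor $N$.

\subsection{Definition of the Model}

Let $d\geq2$, $N\geq1$ and $\Lambda=\{1,\dots,L\}^d$, where $L$ is a
multiple of $N$. A {\it chain} is a self-avoiding nearest neighbor path
with $N$ sites. A {\it melt} $\omega$ is a partition of $\Lambda$ into
$n=L^d/N$ chains. The species are described by a function
$\sigma:\Lambda\to\{\pm1\}$ that is constant on each chain. Every edge
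joining unlike sites costs an energy $\chi/(2d)$, in units of the
temperature. We set
\begin{equation}\label{defZ}
Z_\omega(\chi,h)=\sum_\sigma\exp\Big(-\frac{\chi}{2d}\,
\#\{\text{edges } xy:\ \sigma_x\neq\sigma_y\}
+\frac hN\sum_{x\in\Lambda}\sigma_x\Big)\,,
\end{equation}
where $\chi\geq 0$, and $2h$ is the difference of the chemical
potentials per chain.

Let $\Pp_L$ be a probability measure on melts. The Flory--Huggins model
corresponds to the uniform measure. We allow any choice of $\Pp_L$,
which covers bending energies and all other interactions that do not
depend on the species. The {\it pressure} (per chain) and the {\it free
energy of mixing} (per site) at volume fraction $\phi\in[0,1]$ are
\begin{align}\label{defp}
p(\chi,h)&=\limsup_{L\to\infty}\frac1n
\ln\sum_\omega\Pp_L(\omega)Z_\omega(\chi,h)\,,\\
f(\chi,\phi)&=\frac1N\sup_{h\in\R}\big\{h(2\phi-1)-p(\chi,h)\big\}\,.
\end{align}
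The sum over $\omega$ is inside the logarithm, so the conformations are
in equilibrium with the species. For the uniform measure the limit
exists by the usual subadditivity argument, but we shall not need this.

The function $p$ is convex and even in $h$. We denote its right
derivative at $h=0$ by $m^*(\chi)$. The blend {\it demixes} if
$m^*(\chi)>0$. In this case there is a first order transition at $h=0$,
and $f$ is constant between the coexisting compositions
$\phi=(1\pm m^*)/2$. Since we do not know that $m^*$ is monotone in
$\chi$, we introduce two thresholds,
\begin{equation}
\chi_-=\inf\{\chi:m^*(\chi)>0\}\ \leq\
\chi_+=\sup\{\chi:m^*(\chi)=0\}\,.
\end{equation}

\subsection{Flory--Huggins Approximation}

The free energy proposed by Flory and Huggins is
\begin{equation}
f_\FH(\chi,\phi)=\frac{\phi\ln\phi+(1-\phi)\ln(1-\phi)}N
+\chi\,\phi(1-\phi)\,.
\end{equation}
We write $f_\FH^{**}$ for its convex envelope in $\phi$. The only
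relevant parameter is
\begin{equation}
t=\chi N/2\,.
\end{equation}
For $h\geq0$, the maximum in
$p_\FH(t,h)=\max_\phi\{h(2\phi-1)-Nf_\FH(\chi,\phi)\}$ is attained at
$2\phi-1=m_\FH(t,h)$, the largest solution of
\begin{equation}\label{cw}
m=\tanh(h+tm)\,.
\end{equation}
The predicted coexistence curve is $m_\FH(t)\equiv m_\FH(t,0)$. It is
continuous in $t$, and positive exactly for $t>1$, which is
(\ref{pred}).

\subsection{Main Theorems}

In the following, $C$ denotes an absolute constant whose value may
change from line to line. All estimates are uniform in $\Pp_L$.

\begin{thm}[Critical point]\label{T1}
For all $d\geq2$ and $N\geq1$,
\begin{equation}\label{main}
\frac2N\leq\chi_-\leq\chi_+\leq\frac2N\,N^{1/d}
\Big(1+C\min\Big\{1,\frac{\ln(dN)}d\Big\}\Big)\,.
\end{equation}
Moreover,
\begin{equation}\label{pure}
m^*(\chi)\geq1-\exp\big(-\chi N^{1-1/d}/4\big)\qquad\text{if }\
\chi N^{1-1/d}\geq6000\,.
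\end{equation}
\end{thm}

\begin{thm}[Exactness in high dimension]\label{T2}
Let $d\to\infty$, and let $N=N(d)$ satisfy $\ln N=o(d)$. Then
$N\chi_\pm\to2$ and
\begin{equation}\label{coex}
\sup_{\chi\geq0}\big|m^*(\chi)-m_\FH(\chi N/2)\big|\to0\,.
\end{equation}
If $\chi N$ is kept fixed, then also
\begin{equation}\label{free}
\sup_{0\leq\phi\leq1}N\big|f(\chi,\phi)-f_\FH^{**}(\chi,\phi)\big|\to0\,.
\end{equation}
\end{thm}

The factor $N^{1/d}$ in (\ref{main}) comes from collapsed chains. For
$A\geq1$, we call a chain {\it $A$-thin} if, for every $r\geq1$, it has
at most $Ar^{d-1}$ sites in any cube of side length $r$.

\begin{thm}[Chains that are not collapsed]\label{T3}
If every $\Pp_L$ is supported on melts of $A$-thin chains, then
\begin{equation}
\chi_+\leq C\,d\,2^d\,\frac{A\,(\ln 2N)^2}N\,.
\end{equation}
\end{thm}

\noindent{\bf Remarks.}
\begin{itemize}
\item[1.] In Theorem~\ref{T2} the limits $L\to\infty$ and $h\to0$ are
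taken at fixed $d$. The convergence (\ref{free}) of the free energy is
the easy part. It does not by itself imply a phase transition in any
finite dimension.

\item[2.] For $N\leq e^d$, Theorem~\ref{T1} gives
$N\chi_+\leq2+C\ln(dN)/d$. For $N\geq2$ we also show that
$N\chi_-\geq2+1/d$ (see Subsection~\ref{s:upper}). The error term is
thus sharp up to the logarithm.

\item[3.] For general $\Pp_L$ the factor $N^{1/d}$ cannot be removed.
If $N=r^d$ and the chains fill the cubes of a regular tiling, the model
is the nearest neighbor Ising model with coupling $\chi N^{1-1/d}/(4d)$,
and hence $\chi_-\geq2N^{-1+1/d}$.

\item[4.] For $d=3$ we obtain $2/N\leq\chi_\pm\leq CN^{-2/3}$. This
excludes the $N^{-1/2}$ law for the lattice model. We do {\it not} prove
the $1/N$ law for the uniform measure in fixed dimension.
Theorem~\ref{T3} gives it, up to logarithms, for melts restricted to
thin chains. The trace of an $N$-step random walk on $\Z^3$ typically
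satisfies the thinness condition with $A=O(\ln N)$, so this restriction
agrees with the usual picture of chains in a melt as ideal coils.

\item[5.] We use only that a chain is a connected set of $N$ sites, so
the results hold for rings and branched molecules as well. The symmetry
between the species and the absence of vacancies are essential for our
proof.
\end{itemize}

The proofs are given in the next section. The lower bound on $\chi_-$
and the estimates in fixed dimension are contained in
Subsections~\ref{s:red}--\ref{s:iso}. The criterion for order is derived
in Subsections~\ref{s:box} and~\ref{s:glue}, and it is applied in the
remaining subsections.

\numberwithin{equation}{subsection}

\section{Proof of Theorems~\ref{T1}--\ref{T3}}

All our bounds hold for each melt separately. We therefore fix $\omega$
and mostly suppress it in the notation. We set
\[
K=\frac{\chi}{4d}\,,\qquad z=2dN\,,\qquad
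\beta=\tfrac12\big(1-e^{-2K}\big)\,,\qquad\text{so that }\ t=zK\,.
\]

\subsection{Reduction to an Ising Model}\label{s:red}

We start by fixing notation and collecting the correlation inequalities
to be used. The {\it contact graph} has the chains as its vertices, and
one edge for each lattice edge joining two different chains. Distances
between chains refer to this graph. A {\it boundary chain} is one that
contains a site with a neighbor outside $\Lambda$.

Up to a factor independent of $h$, (\ref{defZ}) is the partition
function of a ferromagnetic Ising model on the contact graph, in the
field $h$. The coupling $J_{\gamma\gamma'}$ equals $K$ times the number
of edges between $\gamma$ and $\gamma'$. Hence
\begin{equation}\label{row}
\sum\nolimits_{\gamma'}J_{\gamma\gamma'}\leq t\,.
\end{equation}

For a rectangular box $Q\subset\Lambda$ and $g\geq0$, let
$\langle\,\cdot\,\rangle_{Q,K,g}$ be the expectation with weight
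\begin{equation}\label{boxm}
\exp\Big(K\sum_{xy\subset Q}\sigma_x\sigma_y
+g\sum_{x\in Q}\sigma_x\Big)\,.
\end{equation}
The first sum is over the edges of $Q$, and $\sigma$ is constant on
$\gamma\cap Q$ for each chain $\gamma$, even if this set is not
connected. This is again an Ising model with one spin per chain.

For non-negative couplings and fields, and for products $F,G$ of spins,
we have the following standard facts.
\begin{itemize}
\item {\it Griffiths' inequalities} \cite{ginibre}: $\langle F\rangle$
is non-negative and increasing in all couplings and fields, and
$\langle FG\rangle\geq\langle F\rangle\langle G\rangle$.
\item {\it The GHS inequality} \cite{ghs}: if all fields are multiplied
by $\lambda\geq0$, then $\langle\sigma_x\rangle$ is concave in
$\lambda$.
\item {\it The Ginibre--Lebowitz inequality} \cite{ginibre,leb}: if
$\langle\,\cdot\,\rangle_0$ has the same couplings as
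$\langle\,\cdot\,\rangle$ but no field, then
\begin{equation}\label{gin}
\langle FG\rangle-\langle FG\rangle_0\geq
\big|\langle F\rangle\langle G\rangle_0
-\langle F\rangle_0\langle G\rangle\big|\,.
\end{equation}
\end{itemize}

\subsection{Mean Field Bound}\label{s:upper}

One half of our results follows from the classical mean field bound on
the magnetization \cite{thompson}, whose proof we recall. Let $h\geq0$,
and multiply all couplings of one chain $\gamma$ by $\lambda\in[0,1]$.
By Griffiths' inequalities,
\[
\frac d{d\lambda}\langle\sigma_\gamma\rangle
=\sum_{\gamma'}J_{\gamma\gamma'}\big(\langle\sigma_{\gamma'}\rangle
-\langle\sigma_\gamma\rangle
\langle\sigma_\gamma\sigma_{\gamma'}\rangle\big)
\leq\big(1-\langle\sigma_\gamma\rangle^2\big)
\sum_{\gamma'}J_{\gamma\gamma'}
\langle\sigma_{\gamma'}\rangle_{\lambda=1}\,.
\]
Integrating and using (\ref{row}), we see that
$M=\max_\gamma\langle\sigma_\gamma\rangle$ satisfies
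$M\leq\tanh(h+tM)$. Thus
\begin{equation}\label{mfb}
\langle\sigma_\gamma\rangle\leq m_\FH(t,h)\quad\text{for all }\gamma\,.
\end{equation}
It follows that $p(\chi,h)-p(\chi,0)\leq h\,m_\FH(t,h)$, and therefore
\begin{equation}\label{upper}
m^*(\chi)\leq m_\FH(t)\,.
\end{equation}
In particular, $\chi_-\geq2/N$. Since a chain has at least $N-1$
internal edges, $t$ can be replaced by $t(1-1/(2d))$ in (\ref{row}) if
$N\geq2$. This gives the lower bound in Remark~2.

\subsection{Random Clusters}

Next, we bound $m^*$ from below by the density of large clusters in the
Fortuin--Kasteleyn representation. We refer to \cite{grimmett} for its
basic properties.

Given the spins in (\ref{boxm}), declare each edge with equal spins {\it
open} with probability $2\beta$, independently. Two sites are joined if
they are the ends of an open edge or belong to the same chain. The
resulting components are the {\it clusters}. Let $\Phi_{Q,K}$ be the law
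of the open edges for $g=0$. In this case the clusters carry independent
uniform signs, given the edges. Given all other edges, an edge is open
with probability $2\beta$ if its ends are already in the same cluster,
and with probability $\tanh K\leq2\beta$ otherwise. In particular,
$\Phi_{Q,K}$ dominates independent percolation with parameter
$1-e^{-K}\leq\tanh K$.

We shall realize all the measures $\Phi_{Q,K}$ on one probability space.
Give every edge an independent Poisson clock with uniform marks, and use
these to run the heat bath dynamics of each $\Phi_{Q,K}$ from time
$-\infty$ \cite{pw}. The configuration $\xi_{Q,K}$ at time zero has law
$\Phi_{Q,K}$ and depends only on the clocks and marks in $Q$. Since the
update rule is monotone,
\begin{equation}\label{mono}
\xi_{Q,K}\subset\xi_{Q',K'}\qquad\text{if }Q\subset Q'
\text{ and }K\leq K'\,.
\end{equation}

Let $|{\cal C}_x|$ be the number of sites in the cluster of $x$, and
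define the non-decreasing function
\begin{equation}
\theta(K)=\lim_{R\to\infty}\liminf_{L\to\infty}\ \min_\omega\
\frac1{L^d}\sum_{x\in\Lambda}
\Phi_{\Lambda,K}\big(|{\cal C}_x|\geq R\big)\,.
\end{equation}
The ratio $Z_\omega(\chi,h)/Z_\omega(\chi,0)$ is the expectation of
$\prod_{\cal C}\cosh(h|{\cal C}|/N)$ under $\Phi_{\Lambda,K}$. By
Jensen's inequality and $\ln\cosh y\geq\max\{0,y-\ln2\}$,
\[
\frac1n\ln\frac{Z_\omega(\chi,h)}{Z_\omega(\chi,0)}\geq
\Big(h-\frac{N\ln2}R\Big)\frac1{L^d}\sum_{x\in\Lambda}
\Phi_{\Lambda,K}\big(|{\cal C}_x|\geq R\big)\,.
\]
Hence $p(\chi,h)\geq p(\chi,0)+h\,\theta(K)$ for $h>0$, and
\begin{equation}\label{lower}
m^*(\chi)\geq\theta(K)\,.
\end{equation}

\subsection{Isoperimetry}\label{s:iso}

In this subsection we estimate the boundary of a union of chains, and
deduce (\ref{pure}) and Theorem~\ref{T3}. For finite $U\subset\Z^d$, let
$\partial U$ be the set of edges leaving $U$. It has at least twice as
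many edges in each direction as there are points in the projection of
$U$ along that direction. The Loomis--Whitney inequality \cite{lw} and
the inequality of arithmetic and geometric means thus give
\begin{equation}\label{iso}
|\partial U|\geq2d\,|U|^{1-1/d}\,.
\end{equation}

We shall also use the following observation. Connect each ordered pair
of sites of a box $Q$ by the path that adjusts the coordinates one after
the other. If the sides of $Q$ are at most $r$, then
\begin{equation}\label{paths}
\text{each edge lies on at most $\tfrac12r|Q|$ of these paths.}
\end{equation}
Indeed, for an edge parallel to a side of length $r'$ there are at most
$r'^2/2$ choices for the two coordinates in that direction, and $|Q|/r'$
choices for the others. This leads to a discrete form of the boxing
inequality \cite{gustin}.

\begin{lem}\label{lbox}
If a finite set $U$ contains an $A$-thin chain, then
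$|\partial U|\geq2^{-d}N/A$.
\end{lem}

\begin{proof}
For each $x\in U$, take the smallest dyadic cube containing $x$ in which
$U$ has density at most $1/2$. By minimality this density exceeds
$2^{-d-1}$. The maximal ones among these cubes are disjoint and cover
$U$. Let $r_i$ be their sides. In the $i$-th cube at least
$2^{-d-1}r_i^{2d}$ ordered pairs have exactly one site in $U$. By
(\ref{paths}), the cube contains at least $2^{-d}r_i^{d-1}$ edges of
$\partial U$. On the other hand, $N\leq A\sum_ir_i^{d-1}$.
\end{proof}

The next lemma is a version of the theorem of Hartarsky, Severo and
Teixeira \cite{hst}. We claim no novelty for it. A proof of the
form stated here is included in the appendix.

\begin{lem}\label{lperc}
Let $o\neq\star$ be vertices of a finite multigraph. Assume that every
non-empty set $D$ of vertices with $\star\notin D$ has at least
$\psi(|D|)$ edges leaving it, where $\psi$ is non-decreasing and
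\begin{equation}\label{summ}
\sum_{k\geq0}\big(K\psi(2^k)\big)^{-1/2}\leq\frac18\,.
\end{equation}
If the edges are open independently with probability $1-e^{-K}$, then
$o$ is connected to $\star$ with probability at least
$1-e^{-K\psi(1)/2}$.
\end{lem}

We apply this to the contact graph, with all boundary chains identified
to a vertex $\star$. If the chain of $x$ is connected to $\star$, then
$|{\cal C}_x|$ is at least the distance from $x$ to the complement of
$\Lambda$. Hence (\ref{summ}) implies $\theta(K)\geq1-e^{-K\psi(1)/2}$.

By (\ref{iso}) we can take $K\psi(k)=\frac12\chi(kN)^{1-1/d}$. Since
$\sum_{k\geq0}2^{-k/4}<6.3$, condition (\ref{summ}) holds for
$\chi N^{1-1/d}\geq6000$. Together with (\ref{lower}) this proves
(\ref{pure}).

If all chains are $A$-thin, Lemma~\ref{lbox} and (\ref{iso}) allow the
choice
\[
\psi(k)=\frac N{2^dA}\max\big\{1,(k/N)^{1/2}\big\}\,.
\]
The sum in (\ref{summ}) is then at most
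$(K\psi(1))^{-1/2}(\log_2N+8)$. This proves Theorem~\ref{T3}.

\subsection{Removing a Weak Field}\label{s:box}

We now turn to the sharp bounds. Our aim is to show that, if a
sufficiently weak field magnetizes every site, then a box {\it without}
field contains a single macroscopic cluster. The field changes the free
energy only slightly, and so it cannot change the nearest neighbor
correlations much. Inequality (\ref{gin}) carries this information to
large distances. This is a quantitative form of an argument of Lebowitz
\cite{leb}. For the use of (\ref{gin}) in the coarse graining of the
Ising model on $\Z^d$, see \cite{bodineau,severo}.

Let $Q_\ell(x)=x+\{-\ell,\dots,\ell\}^d$. We assume that $K>0$, $g>0$,
$\ell\geq1$ and $0<4\eps\leq m\leq1$ are such that
\begin{equation}\label{hyp}
\langle\sigma_x\rangle_{Q_\ell(x),K,g}\geq m\qquad
\text{for all $L$, $\omega$ and $x$ with }Q_\ell(x)\subset\Lambda\,.
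\end{equation}
For a box $Q$, we denote by $\nu_1\geq\nu_2\geq\dots$ the sizes of its
clusters divided by $|Q|$.

\begin{lem}\label{lgiant}
Assume (\ref{hyp}). Let $0<\delta\leq\eps$ and
$b=\lceil d\ell/\delta\rceil$, and suppose that $gb\leq\delta\eps^5K$.
Let $Q\subset\Lambda$ be a box with sides between $b$ and $2b$. Then
every interval $I\subset[K,\infty)$ of length $\eps K/2$ contains a $K'$
such that
\begin{equation}
\Phi_{Q,K'}\big(\nu_1\geq m-\eps\,,\ \nu_2\leq\eps\big)
\geq1-C\delta\eps^{-4}\,.
\end{equation}
\end{lem}

\begin{proof}
We write $\langle\,\cdot\,\rangle_g$ and $\langle\,\cdot\,\rangle_0$ for
the expectations in $Q$ at coupling $K'$ with and without field, and set
\[
\Delta(x,y)=\langle\sigma_x\sigma_y\rangle_g
-\langle\sigma_x\sigma_y\rangle_0\geq0\,.
\]
The logarithm of the ratio of the two partition functions lies in
$[0,g|Q|]$, and its derivative with respect to $K'$ is the sum of
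$\Delta$ over the edges of $Q$. We can therefore choose $K'\in I$ such
that
\begin{equation}\label{edges}
\sum_{yy'\subset Q}\Delta(y,y')\leq\frac{2g|Q|}{\eps K}\,.
\end{equation}

The box $Q'=\{x:Q_\ell(x)\subset Q\}$ satisfies
$|Q'|\geq(1-2\delta)|Q|$. By (\ref{hyp}) and Griffiths' inequalities,
$\langle\sigma_x\rangle_g\geq m$ and
$\langle\sigma_x\sigma_y\rangle_g\geq m^2$ for $x,y\in Q'$. Let
$\varrho(x,y)=\langle\sigma_x\sigma_y\rangle_0/
\langle\sigma_x\sigma_y\rangle_g$. Inequality (\ref{gin}), with
$F=\sigma_x\sigma_y$ and $G=\sigma_x\sigma_{y'}$, gives
\[
|\varrho(x,y)-\varrho(x,y')|\leq m^{-4}\Delta(y,y')
\qquad\text{for }x,y,y'\in Q'\,.
\]
Note that $\varrho(x,x)=1$ and $\Delta(x,y)\leq1-\varrho(x,y)$. Thus
$\Delta(x,y)$ is at most $m^{-4}$ times the sum of $\Delta$ along any
path from $x$ to $y$ in $Q'$. By (\ref{paths}) and (\ref{edges}),
\[
\sum_{x,y\in Q'}\Delta(x,y)\leq\frac{b|Q|}{m^4}\,
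\frac{2g|Q|}{\eps K}\leq2\delta|Q|^2\,.
\]
There are at most $4\delta|Q|^2$ other pairs in $Q$. With
$S=|Q|^{-1}\sum_{x\in Q}\sigma_x$, we conclude that
\begin{equation}\label{second}
\langle S^2\rangle_0\geq\langle S^2\rangle_g-6\delta
\geq m^2-10\delta\,.
\end{equation}

Next, we bound the fluctuations of $S^2$. The function
$g\mapsto\langle S\rangle_g$ is concave by GHS, vanishes at zero, and
has derivative $|Q|\Var_g(S)$. Hence $\Var_g(S)\leq1/(g|Q|)$. Sending
the coupling in (\ref{hyp}) to infinity shows that
$m\leq g|Q_\ell(x)|$. Moreover,
$|Q|/|Q_\ell(x)|\geq(b/3\ell)^d\geq4/(9\delta^2)$, and therefore
$\Var_g(S)\leq9\delta^2/(4m)\leq\delta$. Using $|S|\leq1$,
$\langle S^4\rangle_0\leq\langle S^4\rangle_g$ and (\ref{second}), we
obtain
\begin{equation}\label{fourth}
\Var_0(S^2)\leq\Var_g(S^2)
+2\big(\langle S^2\rangle_g-\langle S^2\rangle_0\big)\leq16\delta\,.
\end{equation}

It remains to express this in terms of clusters. Let $Y=\sum_i\nu_i^2$.
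Given the clusters, $S=\sum_i\pm\nu_i$ with independent signs. So $S^2$
has conditional mean $Y$ and conditional variance
\[
2\Big(Y^2-\sum\nolimits_i\nu_i^4\Big)\geq2Y(Y-\nu_1^2)
\geq2(Y-\nu_1^2)^2\,.
\]
By (\ref{second}) and (\ref{fourth}), the mean of $Y$ is at least
$m^2-10\delta$, while the variance of $Y$ and the mean of
$(Y-\nu_1^2)^2$ are at most $16\delta$. Chebyshev's inequality shows
that $Y\geq m^2-\eps^2$ and $Y-\nu_1^2\leq\eps^2$, except with
probability $C\delta\eps^{-4}$. On this event $\nu_2\leq\eps$ and
$\nu_1^2\geq m^2-2\eps^2\geq(m-\eps)^2$.
\end{proof}

\subsection{Joining the Boxes}\label{s:glue}

We pass from one box to the infinite system by a Peierls argument. Only
two coordinate directions are used, so that no constant depends on $d$.

\begin{lem}\label{lcrit}
There is an absolute integer $a\geq1$ with the following property. If
(\ref{hyp}) holds and $g\,d\,\ell\leq\eps^aK$, then
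\begin{equation}
\theta\big((1+\eps)K\big)\geq m-2\eps\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\delta=\eps^{a'}$, with an integer $a'$ to be chosen, and let
$a=2a'+6$. Then $gb\leq2gd\ell/\delta\leq\delta\eps^5K$, as required in
Lemma~\ref{lgiant}. Divide $\Lambda$ into cubes of side $b$, ignoring a
layer at the boundary. A {\it domino} is the union of two cubes that are
adjacent in the first or second direction. We use Lemma~\ref{lgiant} to
choose a coupling $K_B\in[K,(1+\eps/2)K]$ for each cube $B$, and a
coupling $K_D\in[(1+\eps/2)K,(1+\eps)K]$ for each domino $D$. Let
${\cal G}_B$ be the largest cluster of $\xi_{B,K_B}$, with ties broken
by a fixed rule.

Call $D=B\cup B'$ {\it good} if the event of Lemma~\ref{lgiant} occurs
for each of $\xi_{B,K_B}$, $\xi_{B',K_{B'}}$ and $\xi_{D,K_D}$. By
(\ref{mono}), ${\cal G}_B$ and ${\cal G}_{B'}$ are then contained in
clusters of $\xi_{D,K_D}$ of relative size at least $(m-\eps)/2>\eps$.
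There is only one such cluster. Using (\ref{mono}) again, we see that
${\cal G}_B$ and ${\cal G}_{B'}$ lie in the same cluster of
$\xi_{\Lambda,(1+\eps)K}$.

In each two-dimensional layer the cubes and dominoes are the vertices
and edges of a square lattice. A domino is bad with probability at most
$C\delta\eps^{-4}$, and disjoint dominoes are independent. Among any $k$
dominoes at least $k/7$ are disjoint. Consider a cube $B$ that is more
than $R+1$ cubes away from the boundary. If good dominoes connect it to
at most $R$ cubes, it is surrounded by a dual circuit that crosses only
bad dominoes. The probability of this is at most
\[
\sum_{k\geq4}k\,3^k\big(C\eps^{a'-4}\big)^{k/7}\,.
\]
Since $\eps\leq1/4$, this is less than $\eps$ for a suitable absolute
$a'$. Otherwise $B$ contains at least $(m-\eps)|B|$ sites whose cluster
has size at least $R$. Hence
$\theta((1+\eps)K)\geq(1-\eps)(m-\eps)\geq m-2\eps$.
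\end{proof}

\subsection{Growth of a Cluster}\label{s:grow}

Our next task is to verify (\ref{hyp}). We show that in high dimension
the cluster of a chain grows like a branching process until it is large
enough to feel a very weak field. Comparisons of this kind are standard
for independent percolation; see, e.g., \cite{dekk}.

Let $t\geq1$. We choose
\begin{equation}\label{param}
s=(dN)^{a+6}\,,\qquad g=\frac d{sN}\,,\qquad\ell=d^2N\,,\qquad
\eta=\frac{\ln(2sN)}d\,.
\end{equation}
Then $gd\ell/K=2d^5N/(st)\leq d^{-a}$, so the smallness condition of
Lemma~\ref{lcrit} holds whenever $\eps\geq1/d$. Note also that
\begin{equation}\label{etab}
\frac2d\leq\eta\leq(a+7)\frac{\ln(dN)}d\,.
\end{equation}
By (\ref{iso}), a union $U$ of $k\leq2s$ chains has
$|\partial U|\geq zk(kN)^{-1/d}\geq(1-\eta)zk$. Equivalently,
\begin{equation}\label{inner}
\text{$U$ contains at most $\eta zk$ ordered pairs of neighboring sites.}
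\end{equation}

For a set $V$ of chains, let $\langle\,\cdot\,\rangle_V$ be the Ising
model on the subgraph of the contact graph induced by $V$, with the
field $gN=d/s$ on each chain. We call $V$ {\it $(j,v)$-complete at}
$\gamma\in V$ if none of the chains within distance $jd$ of $\gamma$ is
a boundary chain, and at most $v$ of them are missing from $V$.

Suppose that $x\in\gamma$, $Q_\ell(x)\subset\Lambda$ and $j<d$. The
chains within distance $jd$ of $\gamma$, together with all sites
adjacent to them, lie in $Q_\ell(x)$. They form a $(j,0)$-complete set
$V$, and by Griffiths' inequalities
\begin{equation}\label{boxchain}
\langle\sigma_x\rangle_{Q_\ell(x),K,g}\geq
\langle\sigma_\gamma\rangle_V\,.
\end{equation}

\begin{lem}\label{lgrow}
Let $V$ be $(1,v)$-complete at $\gamma$, where $v\leq s$ and
$4(1+v)\eta\leq\delta\leq1/2$. Let $0\leq k\leq d$ and $u\in[0,1]$.
Assume that $\langle\sigma_{\gamma'}\rangle_{V\setminus W}\geq u$
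whenever $|W|\leq k$ and $\gamma'\in V\setminus W$ is within distance
$d$ of $\gamma$. Let $\tau_1,\tau_2,\ldots$ be independent geometric
variables on $\{1,2,\dots\}$, with success probability $\beta(1+u)$ for
$i\leq k$ and $\beta$ for $i>k$. Then
\begin{equation}\label{odds}
\frac{1-\langle\sigma_\gamma\rangle_V}{1+\langle\sigma_\gamma\rangle_V}
\leq e^{-2d}+\Pp\big(\tau_1+\dots+\tau_i>(1-\delta)zi
\ \text{ for some }i\geq1\big)\,.
\end{equation}
\end{lem}

\begin{proof}
Consider the joint law of spins and open edges on $V$, conditioned on
$\sigma_\gamma=+1$. Let $X$ be the number of chains in the cluster of
$\gamma$. Reversing the spins of this cluster is a bijection onto the
configurations with $\sigma_\gamma=-1$, and it multiplies the weight by
$e^{-2dX/s}$. The left side of (\ref{odds}) is therefore the conditional
expectation of $e^{-2dX/s}$. It suffices to bound the conditional
probability of $X<s$ by the last term in (\ref{odds}).

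We explore the cluster breadth first. Initially only $\gamma$ is
discovered. The chains are processed in the order of their discovery. To
process a chain, we test one by one its edges leading to chains of $V$
that are still undiscovered. An open edge discovers a new chain. We stop
when $s$ chains are discovered, or when none is left to process.

Let $W$ be the set of discovered chains at some time. Given the tests so
far, the spins form an Ising model in which the tested edges are deleted
and all spins in $W$ equal $+1$. The next test, leading to a chain
$\gamma'$, succeeds with $2\beta$ times the conditional probability of
$\sigma_{\gamma'}=+1$. By Griffiths' inequalities this is at least
$\beta(1+\langle\sigma_{\gamma'}\rangle_{V\setminus W})$. It is thus
always at least $\beta$, and at least $\beta(1+u)$ if $|W|\leq k$.
Consequently we can couple the exploration with the $\tau_i$ such that,
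while $i$ chains are discovered, fewer than $\tau_1+\dots+\tau_i$ tests
have been made.

Suppose that $\tau_1+\dots+\tau_i\leq(1-\delta)zi$ for all $i$. Consider
a time at which $i$ chains, all within distance $d-1$ of $\gamma$, have
been processed, and $i'<s$ chains have been discovered. There are $zi$
ordered pairs of neighboring sites whose first site is in a processed
chain. We apply (\ref{inner}) to the union of the discovered and the
missing chains. It shows that for all but
$\eta z(i'+v)\leq\delta zi'/4$ of these pairs, the second site is in an
undiscovered chain of $V$. Every such edge has been tested. Hence
\[
zi-\tfrac14\delta zi'<(1-\delta)zi'\,,\qquad\text{and so}\qquad
i'>(1+\delta/2)\,i\,.
\]
Thus there is always a chain left to process, and each generation
multiplies the number of discovered chains by more than $1+\delta/2$.
Since $(1+\delta/2)^d\geq(1+2\eta)^d\geq e^{\eta d}\geq s$, the
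exploration finds $s$ chains within $d$ generations.
\end{proof}

\subsection{The Critical Point}

We can now complete the proof of Theorem~\ref{T1}. If $\eta>1/100$, the
minimum in (\ref{main}) is bounded from below by an absolute constant
because of (\ref{etab}). In this case (\ref{main}) follows from
(\ref{pure}).

Assume now that $\eta\leq1/100$, and take $t=1+20\eta$. We apply
Lemma~\ref{lgrow} with $v=k=u=0$ and $\delta=4\eta$. Let
$z'=\lfloor(1-\delta)z\rfloor$. The event that
$\tau_1+\dots+\tau_i\leq z'i$ for all $i$ says that, for every $i$,
there are at least $i$ successes among the first $z'i$ trials. Its
probability is the survival probability $\zeta$ of a branching process
whose offspring distribution is binomial with parameters $z'$ and
$\beta$. Since $\beta\geq K(1-K)$ and $1/z\leq\eta/4$, the mean
$\mu=z'\beta$ satisfies
\[
1.2\geq t\geq\mu\geq(1+20\eta)(1-5\eta)\geq1+14\eta\,.
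\]
Thus $\zeta>0$. From
$1-\zeta=(1-\beta\zeta)^{z'}\leq1-\mu\zeta+\frac12\mu^2\zeta^2$ we get
$\zeta\geq2(\mu-1)/\mu^2\geq14\eta$. By (\ref{odds}),
\[
\langle\sigma_\gamma\rangle_V\geq\tfrac12\big(\zeta-e^{-2d}\big)
\geq4\eta\,.
\]
By (\ref{boxchain}), condition (\ref{hyp}) holds with $m=4\eta$.
Lemma~\ref{lcrit}, with $\eps=\eta$, gives $\theta((1+\eta)K)>0$. Since
$\theta$ is non-decreasing, (\ref{lower}) implies
\begin{equation}
N\chi_+\leq2(1+\eta)(1+20\eta)\leq2(1+22\eta)\,.
\end{equation}
In view of (\ref{etab}), this proves Theorem~\ref{T1}.

\subsection{The Coexistence Curve}

The branching process just used has the right threshold, but it
underestimates the magnetization. To obtain (\ref{coex}), we feed the
bound back into Lemma~\ref{lgrow} through the parameter $u$. From now on
$d\to\infty$ with $\ln N=o(d)$, so that $\eta\to0$. The terms $o(1)$ are
uniform in $L$, in the melt and in the chains involved.

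Fix $t>1$, and note that $z\beta\to t$. Let $q(\mu)$ be the extinction
probability of a branching process with Poisson offspring of mean $\mu$.
It is the smallest solution of $q=e^{-\mu(1-q)}$. Define $m_0=0$ and
\begin{equation}\label{iter}
\frac{1-m_{j+1}}{1+m_{j+1}}=q\big(t(1+m_j)\big)\,.
\end{equation}
We claim that, for all fixed $j$ and $v$,
\begin{equation}\label{claim}
\langle\sigma_\gamma\rangle_V\geq m_j-o(1)\qquad
\text{if $V$ is $(j,v)$-complete at }\gamma\,.
\end{equation}

This is clear for $j=0$. Assume that it holds for some $j$ and every
$v$, and let $V$ be $(j+1,v)$-complete at $\gamma$. Fix $k$, and fix
$\delta\in(0,1/2)$ with $(1-\delta)t>1$. If $|W|\leq k$ and
$\gamma'\in V\setminus W$ is within distance $d$ of $\gamma$, then
$V\setminus W$ is $(j,v+k)$-complete at $\gamma'$. For large $d$,
Lemma~\ref{lgrow} thus applies with some $u\geq0$ that tends to $m_j$.

For $i\leq k$, the variables $\tau_i/z$ converge in law to independent
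exponential variables with rate $t(1+m_j)$. The indices $i\leq k$
therefore contribute at most $q((1-\delta)t(1+m_j))+o(1)$ to the
probability in (\ref{odds}). For $i>k$, the probability of
$\tau_1+\dots+\tau_i>(1-\delta)zi$ is at most that of fewer than $i$
successes in $\lfloor(1-\delta)zi\rfloor$ trials with parameter $\beta$.
By Chernoff's bound this is at most $e^{-ci}$ for large $d$, where $c>0$
depends only on $(1-\delta)t$. Altogether,
\[
\frac{1-\langle\sigma_\gamma\rangle_V}{1+\langle\sigma_\gamma\rangle_V}
\leq q\big((1-\delta)t(1+m_j)\big)+\sum_{i>k}e^{-ci}+o(1)\,.
\]
Letting $d\to\infty$, then $k\to\infty$ and finally $\delta\to0$, we
obtain (\ref{claim}) for $j+1$.

The function $q$ is continuous and decreasing, and $m_1>0$. Hence $m_j$
increases to a positive fixed point $m$ of (\ref{iter}). For
$q=(1-m)/(1+m)$ we have $(1+m)(1-q)=2m$, and the equation for $q$
becomes
\[
\frac{1-m}{1+m}=e^{-2tm}\,.
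\]
This is (\ref{cw}) with $h=0$, and so $m=m_\FH(t)$.

By (\ref{boxchain}) and (\ref{claim}), condition (\ref{hyp}) holds with
$m=m_\FH(t)-\eps$, for any fixed small $\eps>0$ and all large $d$.
Lemma~\ref{lcrit} yields
\[
\liminf_{d\to\infty}\ \theta\big((1+\eps)t/z\big)\geq m_\FH(t)-3\eps\,.
\]
Since $m_\FH$ is continuous, $\liminf_d\theta(t/z)\geq m_\FH(t)$ for
every $t$. This bound is uniform in $t$, because $\theta$ is
non-decreasing and $m_\FH$ is continuous, non-decreasing and bounded.
Together with (\ref{upper}) and (\ref{lower}) it proves (\ref{coex}).

\subsection{The Free Energy of Mixing}

It remains to prove (\ref{free}), for which it is enough to consider
$h>0$. We fix $t$ and $h$, and return to the Ising model on the whole
contact graph. By (\ref{inner}), $J_{\gamma\gamma'}\leq\eta t$, and
$\sum_{\gamma'}J_{\gamma\gamma'}\geq(1-\eta)t$ unless $\gamma$ is a
boundary chain. The covariances of a given spin with all spins are
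non-negative, and by GHS their sum is at most $1/h$. The local field
$H_\gamma=\sum_{\gamma'}J_{\gamma\gamma'}\sigma_{\gamma'}$ thus has
variance at most $\eta t^2/h$, and
\[
\langle\sigma_\gamma\rangle=\big\langle\tanh(h+H_\gamma)\big\rangle
\geq\tanh\big(h+\langle H_\gamma\rangle\big)-t\sqrt{\eta/h}\,.
\]
Let $u_0=0$ and $u_{j+1}=\tanh(h+tu_j)$, so that $u_j\to m_\FH(t,h)$. By
induction, $\langle\sigma_\gamma\rangle\geq u_j-o(1)$ if $\gamma$ has
distance at least $j$ from all boundary chains. The fraction of the
other chains vanishes as $L\to\infty$. Combining this with (\ref{mfb}),
we see that
$M_\omega(h)=n^{-1}\sum_\gamma\langle\sigma_\gamma\rangle$ satisfies
\[
\lim_{d\to\infty}\limsup_{L\to\infty}\ \max_\omega
\big|M_\omega(h)-m_\FH(t,h)\big|=0\,.
\]

For $h\geq0$ we have
\[
\frac1n\ln Z_\omega(\chi,h)
=h+\int_h^\infty\big(1-M_\omega(h')\big)\,dh'\,,
\]
and the same formula relates $p_\FH$ to $m_\FH$. Both integrands lie
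between $0$ and $1-\tanh h'$. By dominated convergence and symmetry,
$p(\chi,h)\to p_\FH(t,h)$ uniformly in $h\in\R$. Taking Legendre
transforms gives (\ref{free}). The statement $N\chi_\pm\to2$ is
contained in Theorem~\ref{T1}, and the proof of Theorem~\ref{T2} is
complete.

\appendix
\numberwithin{equation}{section}

\section{Appendix: Proof of Lemma~\ref{lperc}}

We bound a Peierls sum by comparing it with a random contraction of the
graph. Counting cuts by contraction goes back to Karger \cite{ks}. The
further ideas of contracting a smallest class, and of charging a cut for
the open edges that hold its two sides together, are not ours either;
see \cite{hst} and the references there.

A {\it contraction sequence} is defined as follows. Start with the
partition of the vertices into singletons. As long as some class
contains neither $o$ nor $\star$, let $D$ be a smallest such class, with
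ties broken by a fixed rule. Select an edge of $\partial D$ and merge
the two classes that it joins. Selecting the edges uniformly at random
shows that
\begin{equation}\label{total}
\sum_{\text{sequences}}\ \prod_{\text{steps}}\frac1{|\partial D|}=1\,.
\end{equation}
Every sequence ends with two classes, and we call the class $U$ of $o$
its {\it outcome}. For a given $U$ and a given step, we write
$c=|\partial D\cap\partial U|$ and $w=|\partial D|-c$.

For a set $U$ with $o\in U$ and $\star\notin U$, let $E_U$ be the event
that all edges of $\partial U$ are closed, and that $|\partial U|$ is
minimal among the sets with these properties. If $o$ is not connected to
$\star$, then some $E_U$ occurs. We claim that
\begin{equation}\label{EU}
\Pp(E_U)\leq e^{-K|\partial U|}
\sum_{\substack{\text{sequences with}\\ \text{outcome }U}}\ \
\prod_{\text{steps with }c\leq w}\frac1w\ \
\prod_{\text{steps with }c>w}K\,.
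\end{equation}

To see this, give each edge an independent exponential clock of mean
one, and call it open if its initial value is at most $K$. The edges of
$\partial U$ are closed with probability $e^{-K|\partial U|}$. We use
the other clocks to generate a sequence. At each step we select, among
the $w$ edges of $\partial D\setminus\partial U$, the one with the
smallest current value, and subtract this value from all $w$ clocks.
Given the past, the clocks of the unselected edges are again independent
exponentials. Every class stays inside $U$ or its complement, so the
outcome is $U$ if the procedure can be completed.

Suppose that $E_U$ occurs and that $c>w$ at some step. Then one of the
$w$ edges is open, since otherwise moving $D$ to the other side would
give a smaller closed cut. In particular, the procedure can be
completed, and at every such step the selected clock has current value
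at most $K$. Given the past, a specified edge is selected with
probability $1/w$, and its current value is at most $K$ with probability
at most $K$. This proves (\ref{EU}).

We now compare the factors in (\ref{EU}) with those in (\ref{total}).
Let $y=K|\partial D|$, and note that $y\geq K\psi(|D|)\geq1$ by
(\ref{summ}). If $c\leq w$, the ratio of the two factors is
$1+c/w\leq e^{2Kc/y}$. If $c>w$, it is $y\leq e^{\sqrt y}$, and
$y\leq2Kc$. In both cases the ratio is at most
\begin{equation}\label{ratio}
\exp\Big(2Kc\,\big(K\psi(|D|)\big)^{-1/2}\Big)\,.
\end{equation}

The class $D$ is merged either with a class that is at least as large,
or with the class of $o$ or $\star$, which is never chosen. The
successive chosen classes that contain a given vertex thus have sizes at
least $1,2,4,\dots$. Since each edge of $\partial U$ has two ends, the
product of the factors (\ref{ratio}) over all steps is at most
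\[
\exp\Big(4K|\partial U|\sum_{k\geq0}\big(K\psi(2^k)\big)^{-1/2}\Big)
\leq e^{K|\partial U|/2}\,.
\]
We insert this into (\ref{EU}) and sum over $U$. Using
$|\partial U|\geq\psi(1)$ and (\ref{total}), we obtain
$\sum_U\Pp(E_U)\leq e^{-K\psi(1)/2}$, which proves the lemma.

\begin{thebibliography}{99}

\bibitem{bm} T.M. Beardsley and M.W. Matsen, {\it Fluctuation correction
for the critical transition of symmetric homopolymer blends}, J. Chem.
Phys. {\bf 147}, 044905 (2017).

\bibitem{bc} M. Biskup and L. Chayes, {\it Rigorous analysis of
discontinuous phase transitions via mean-field bounds}, Commun. Math.
Phys. {\bf 238}, 53--93 (2003).

\bibitem{bodineau} T. Bodineau, {\it Slab percolation for the Ising
model}, Probab. Theory Relat. Fields {\bf 132}, 83--118 (2005).

\bibitem{bkls} J. Bricmont, H. Kesten, J.L. Lebowitz, and R.H.
Schonmann, {\it A note on the Ising model in high dimensions}, Commun.
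Math. Phys. {\bf 122}, 597--607 (1989).

\bibitem{cmb} A. Cavallo, M. M\"uller, and K. Binder, {\it Anomalous
scaling of the critical temperature of unmixing with chain length for
two-dimensional polymer blends}, Europhys. Lett. {\bf 61}, 214--220
(2003).

\bibitem{db} H.P. Deutsch and K. Binder, {\it The mean field to Ising
crossover in the critical behavior of polymer mixtures: a finite size
scaling analysis of Monte Carlo simulations}, J. Phys. II France
{\bf 3}, 1049--1073 (1993).

\bibitem{dekk} S. Diskin, J. Erde, M. Kang, and M. Krivelevich, {\it
Percolation through isoperimetry}, arXiv:2308.10267.

\bibitem{flory} P.J. Flory, {\it Thermodynamics of high polymer
solutions}, J. Chem. Phys. {\bf 10}, 51--61 (1942).

\bibitem{freed} K.F. Freed, {\it New lattice model for interacting,
avoiding polymers with controlled length distribution}, J. Phys. A
{\bf 18}, 871--887 (1985).

\bibitem{ginibre} J. Ginibre, {\it General formulation of Griffiths'
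inequalities}, Commun. Math. Phys. {\bf 16}, 310--328 (1970).

\bibitem{ghs} R.B. Griffiths, C.A. Hurst, and S. Sherman, {\it Concavity
of magnetization of an Ising ferromagnet in a positive external field},
J. Math. Phys. {\bf 11}, 790--795 (1970).

\bibitem{grimmett} G. Grimmett, {\it The Random-Cluster Model}, Springer
(2006).

\bibitem{gustin} W. Gustin, {\it Boxing inequalities}, J. Math. Mech.
{\bf 9}, 229--239 (1960).

\bibitem{hst} I. Hartarsky, F. Severo, and A. Teixeira, {\it Weighted
isoperimetry implies percolation}, arXiv:2609.07768.

\bibitem{huggins} M.L. Huggins, {\it Solutions of long chain compounds},
J. Chem. Phys. {\bf 9}, 440 (1941).

\bibitem{ks} D.R. Karger and C. Stein, {\it A new approach to the
minimum cut problem}, J. ACM {\bf 43}, 601--640 (1996).

\bibitem{leb} J.L. Lebowitz, {\it Coexistence of phases in Ising
ferromagnets}, J. Stat. Phys. {\bf 16}, 463--476 (1977).

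\bibitem{lw} L.H. Loomis and H. Whitney, {\it An inequality related to
the isoperimetric inequality}, Bull. Amer. Math. Soc. {\bf 55},
961--962 (1949).

\bibitem{mc} D.C. Morse and J.K. Chung, {\it On the chain length
dependence of local correlations in polymer melts and a perturbation
theory of symmetric polymer blends}, arXiv:0810.5389.

\bibitem{pw} J.G. Propp and D.B. Wilson, {\it Exact sampling with
coupled Markov chains and applications to statistical mechanics}, Random
Struct. Algorithms {\bf 9}, 223--252 (1996).

\bibitem{sc} K.S. Schweizer and J.G. Curro, {\it Microscopic theory of
the structure, thermodynamics, and apparent $\chi$ parameter of polymer
blends}, Phys. Rev. Lett. {\bf 60}, 809--812 (1988).

\bibitem{scott} R.L. Scott, {\it The thermodynamics of high polymer
solutions. V}, J. Chem. Phys. {\bf 17}, 279--284 (1949).

\bibitem{severo} F. Severo, {\it Slab percolation for the Ising model
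revisited}, arXiv:2312.06831.

\bibitem{thompson} C.J. Thompson, {\it Upper bounds for Ising model
correlation functions}, Commun. Math. Phys. {\bf 24}, 61--66 (1971).

\end{thebibliography}
\end{document}
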